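# Optimal dimension dependence for the isotropic discrepancy of lattices, with applications to trigonometric approximation and congruential generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the isotropic discrepancy of a lattice point set in the $d$-dimensional unit cube is at most $Cd$ times its spectral test, where $C$ is universal. The order $d$ is optimal, and the best previous factor was $d\,4^{d+1}$. The bound holds for every probability measure whose low-frequency Fourier coefficients vanish. It yields one-sided trigonometric approximations of convex sets with optimal worst-case error, and an Erdős–Turán–Koksma inequality whose main term is linear in $d$.

## 1. Introduction

Let $Q=[0,1)^d$, identified with the torus $\mathbb T^d$, and let $\mu$ be a probability measure on $Q$. Our subject is the *isotropic discrepancy*

$$
J(\mu)=\sup_K|\mu(K)-\operatorname{vol}(K)|, \tag{1.1}
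$$

where $K$ runs through the convex Borel subsets of $Q$. If $L\supset\mathbb Z^d$ is a lattice (an *integration lattice*) and $\mu$ is uniform on $L\cap Q$, we write $J(L)$.

The standard figure of merit for $L$ is the *spectral test*, which goes back to Coveyou and MacPherson [6]. It is defined by

$$
\sigma(L)=\frac1{\min\{|h|:h\in L^\perp\setminus\{0\}\}},\qquad L^\perp=\{h:h\cdot x\in\mathbb Z\text{ for all }x\in L\},
$$

where $|\cdot|$ is the Euclidean norm. Geometrically, $\sigma(L)$ is the largest spacing of a family of equidistant parallel hyperplanes that covers $L$.

Building on the planar argument of Aistleitner, Brauchart and Dick [1], Pillichshammer and Sonnleitner [13] showed that $J(L)$ and $\sigma(L)$ are comparable in each fixed dimension. With the correction given by Sonnleitner and Pillichshammer [14], their bounds read

$$
c\,\sigma(L)\le J(L)\le d\,4^{d+1}\sigma(L), \tag{1.2}
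$$

where $c>0$ is universal and the lower bound assumes $\sigma(L)\le1/2$. The upper bound comes from covering the boundary of a convex set by lattice cells. It is noted in [14] that one ingredient can be made subexponential in $d$, but the resulting factor is still exponential. Cubic grids show that the factor must be at least $d$. As far as we know, its true order has remained open. Fourier-analytic bounds for general sets are due to Colzani, Gigante and Travaglini [5], with constants that depend on $d$ through a smoothing kernel.

We settle this question by showing that the correct order is $d$. Moreover, the lattice structure plays no role: we only use that the Fourier coefficients of $\mu$ vanish in a punctured ball of radius $\lambda=1/\sigma(L)$.

The proof adds noise whose density is a trigonometric polynomial, so that $\mu$ and Lebesgue measure become indistinguishable. Sharing the available frequencies equally among the coordinates gives noise of size $\sqrt d/\lambda$ in each. Against the surface area $2d$ of the cube, this would only lead to $d^{3/2}/\lambda$. Instead, we sort the coordinates by their distance from the faces. The few coordinates close to a face receive fine noise. For the others we use that convex sets have perimeter of order at most $k^{1/4}$ under a smooth product density in $k$ variables; in the Gaussian case this is due to Ball [3], and it is sharp by Nazarov [12].

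The noise is then removed by a recursive inequality, in which the mass of a thin convex shell is bounded through the very distance being estimated. This device comes from multivariate normal approximation; see Götze [9], Bentkus [4] and Fang and Röllin [8]. In that setting, Ling [11] has also smoothed convex sets by different amounts in different subspaces.

Section 2 contains the main theorem and Section 3 its applications. The theorem is proved in Section 4, using two one-dimensional constructions that are collected in Section 5.

## 2. Main results

The letter $C$ denotes a universal constant whose value may change between occurrences. We write $\hat\mu(h)=\int e^{-2\pi i h\cdot x}\mu(dx)$ for $h\in\mathbb Z^d$.

**Definition 2.1.** For $\lambda\ge1$, let $\mathcal M_\lambda$ be the set of probability measures $\mu$ on $Q$ such that $\hat\mu(h)=0$ whenever $0<|h|<\lambda$. Let $\mathcal T_\lambda$ be the space of real trigonometric polynomials all of whose frequencies satisfy $|h|<\lambda$.

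Thus $\mu\in\mathcal M_\lambda$ if and only if $\int P\,d\mu=\int_QP\,dx$ for every $P\in\mathcal T_\lambda$.

**Theorem 2.2.** *For all $d\ge1$, $\lambda\ge1$ and $\mu\in\mathcal M_\lambda$,*

$$
J(\mu)\le\frac{Cd}{\lambda}. \tag{2.1}
$$

The uniform measure on $(L+z)\cap Q$ has Fourier coefficients supported on $L^\perp$, so it belongs to $\mathcal M_{1/\sigma(L)}$. This gives the upper bound in the next statement.

**Corollary 2.3.** *Every integration lattice $L\subset\mathbb R^d$ satisfies*

$$
J(L)\le Cd\,\sigma(L),
$$

*and the same bound holds for all translates of $L$. Moreover,*

$$
d\le\sup_L\frac{J(L)}{\sigma(L)}\le Cd .
$$

*Proof of the lower bound.* For $L=M^{-1}\mathbb Z^d$ we have $\sigma(L)=1/M$, and the box $[0,1-1/M]^d$ contains all of $L\cap Q$. Hence

$$
J(L)\ge1-(1-1/M)^d. \tag{2.2}
$$

Multiply by $M$ and let $M\to\infty$. ∎

**Remark 2.4.** Taking $M=\lceil\lambda\rceil$ in (2.2) shows that $\sup_{\mu\in\mathcal M_\lambda}J(\mu)$ is of exact order $\min\{1,d/\lambda\}$, uniformly in $d$ and $\lambda$. We make no attempt to find the best value of $C$.

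## 3. Applications

### 3.1. One-sided approximation and an Erdős–Turán–Koksma inequality

For an interval, the classical polynomials of Beurling and Selberg approximate the indicator function from above and below with $L^1$ error of order $1/\lambda$. The next result extends this to all convex subsets of the cube.

**Theorem 3.1.** *For every convex Borel set $K\subset Q$ and every $\lambda\ge1$, there are $P^-,P^+\in\mathcal T_\lambda$ with*

$$
P^-\le\mathbf 1_K\le P^+,\qquad\int_Q(P^+-P^-)\,dx\le\frac{Cd}\lambda. \tag{3.1}
$$

*Consequently, every probability measure $\mu$ on $Q$ satisfies*

$$
J(\mu)\le\frac{Cd}\lambda+\sum_{0<|h|<\lambda}\Big(\frac{Cd}\lambda+\frac1{2|h|}\Big)|\hat\mu(h)|. \tag{3.2}
$$

By Remark 2.4, the error in (3.1) and the first term in (3.2) have the optimal order for $\lambda\ge d$.

*Proof.* We use a standard duality argument. For bounded $f$ on $\mathbb T^d$, put

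$$
q(f)=\inf\Big\{\int_QP\,dx:P\in\mathcal T_\lambda,\ P\ge f\Big\}.
$$

This functional is sublinear. For continuous $f$, the Hahn–Banach theorem gives a linear functional $\ell\le q$ on the continuous functions with $\ell(f)=q(f)$. Such an $\ell$ is positive and agrees with the Lebesgue integral on $\mathcal T_\lambda$. It is therefore given by a measure in $\mathcal M_\lambda$.

Let $F\subset\mathbb T^d$ be closed. Choose continuous $f_n\downarrow\mathbf 1_F$ and corresponding measures $\mu_n\in\mathcal M_\lambda$. For $n\ge j$,

$$
\int f_j\,d\mu_n\ge\int f_n\,d\mu_n=q(f_n)\ge q(\mathbf 1_F).
$$

Any weak limit point $\mu$ of $(\mu_n)$ thus lies in $\mathcal M_\lambda$ and satisfies $\mu(F)\ge q(\mathbf 1_F)$.

The two sets

$$
F_+=\big(Q\setminus(0,1)^d\big)\cup\big(\overline K\cap(0,1)^d\big),\qquad F_-=Q\setminus\operatorname{int}K
$$

are closed in the torus. Apply Theorem 2.2 to the convex sets $(0,1)^d$, $\overline K\cap(0,1)^d$ and $\operatorname{int}K$. This gives

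$$
q(\mathbf 1_{F_+})\le\operatorname{vol}(K)+Cd/\lambda,\qquad q(\mathbf 1_{F_-})\le1-\operatorname{vol}(K)+Cd/\lambda.
$$

Taking nearly optimal majorants $P^+\ge\mathbf 1_{F_+}$ and $1-P^-\ge\mathbf 1_{F_-}$ proves (3.1).

For (3.2), fix $h\ne0$. The $(d-1)$-dimensional volume of the sections of $K$ orthogonal to $h$ is a unimodal function, by Brunn's theorem. Ball [2] proved that every hyperplane section of the unit cube has volume at most $\sqrt2$. The section function therefore has total variation at most $2\sqrt2$, whence

$$
|\widehat{\mathbf 1_K}(h)|\le\frac{2\sqrt2}{2\pi|h|}\le\frac1{2|h|}.
$$

By (3.1), $|\widehat{P^\pm}(h)|\le1/(2|h|)+Cd/\lambda$. Integrating $P^-\le\mathbf 1_K\le P^+$ against $\mu$ finishes the proof. ∎

### 3.2. Congruential generators and lattice rules

Consider a generator $x_{n+1}\equiv ax_n+b\pmod N$ with full period $N$. Modulo one, the $N$ vectors $(x_n,\dots,x_{n+d-1})/N$ form a translate of the lattice

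$$
L_g=\mathbb Z^d+\mathbb Z\,g/N,\qquad g=(1,a,\dots,a^{d-1}).
$$

The number $\nu_d=1/\sigma(L_g)$ is the accuracy reported by the spectral test; see Knuth [10], Section 3.3.4. By Corollary 2.3, the frequency with which these vectors fall into any convex subset of $Q$ differs from its volume by at most $Cd/\nu_d$. The guarantee is informative once $\nu_d$ exceeds a constant multiple of $d$, whereas (1.2) requires $\nu_d>d\,4^{d+1}$.

A familiar averaging argument now produces lattices that improve on the grid bound $dN^{-1/d}$ by a factor of order $\sqrt d$.

**Corollary 3.2.** *For every $d$ and every prime $N$, there is an $N$-point lattice $L_g$ with $g\in\mathbb Z^d$ and*

$$
J(L_g)\le C\sqrt d\,N^{-1/d}.
$$

*Proof.* Put $\lambda=\sqrt d\,N^{1/d}/7$. If $\lambda<2d$, the claim is trivial. Otherwise $1<\lambda\le N$, and the number of $h\in\mathbb Z^d$ with $|h|<\lambda$ is at most the volume of a ball of radius $\lambda+\sqrt d/2$. This volume is at most

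$$
\big(\tfrac32\lambda\sqrt{2\pi e/d}\big)^d<N.
$$

Choose $g$ uniformly from $\{0,\dots,N-1\}^d$. Each $h$ with $0<|h|<\lambda$ satisfies $h\cdot g\equiv0\pmod N$ with probability $1/N$. Hence some $g$ satisfies none of these congruences. This $g$ is nonzero and has $\sigma(L_g)\le1/\lambda$, so Corollary 2.3 applies. ∎

We do not claim that the factor $\sqrt d$ in Corollary 3.2 is optimal.

## 4. Proof of main theorem

For random vectors $X$ and $Y$ in $\mathbb R^d$, or for their laws, let

$$
d_c(X,Y)=\sup_K|\mathbb P(X\in K)-\mathbb P(Y\in K)|,
$$

the supremum being over compact convex sets. By inner regularity, it does not change if all convex Borel sets are admitted. It is invariant under invertible linear maps.

For a nonempty compact convex set $K$, define the signed distance

$$
\rho_K(x)=\max_{|\theta|=1}\Big(\theta\cdot x-\max_{y\in K}\theta\cdot y\Big).
$$

This function is convex and $1$-Lipschitz, its sublevel sets are compact and convex, and $K=\{\rho_K\le0\}$. If $\theta(x)$ is a measurable choice of maximiser, then

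$$
\rho_K(x)-\rho_K(y)\le\theta(x)\cdot(x-y)\qquad\text{for all }x,y. \tag{4.1}
$$

In particular, $|\nabla\rho_K|=1$ almost everywhere.

The first lemma removes the noise. It only requires the noise to be small in each fixed direction; its Euclidean length may be of order $\sqrt d$ times larger.

**Lemma 4.1.** *Let $X,Y$ be random vectors, let $D=Y-X$, and let $E$ be an event with $\mathbb P(E^c)\le\varepsilon$. Suppose that, for some $\tau>0$ and in the order of symmetric matrices,*

$$
\mathbb E[DD^{\mathsf T}\mathbf 1_E\mid X]\preceq\tau^2I_d,\qquad\mathbb E[DD^{\mathsf T}\mathbf 1_E\mid Y]\preceq\tau^2I_d.
$$

*Suppose also that, for all nonempty compact convex $K$ and all $a<b$,*

$$
\mathbb P(a<\rho_K(Y)\le b)\le\alpha(b-a)+\varepsilon. \tag{4.2}
$$

*Then $d_c(X,Y)\le5(\alpha\tau+\varepsilon)$.*

*Proof.* By scaling we may take $\tau=1$. Put $\kappa=d_c(X,Y)$, fix $K$ and write $\rho=\rho_K$.

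If $X\in K$, then $\theta(Y)\cdot(Y-X)\ge\rho(Y)$ by (4.1). Chebyshev's inequality, conditionally on $Y$, gives

$$
\mathbb P(X\in K)\le\varepsilon+\mathbb P(\rho(Y)\le1)+\mathbb E[\rho(Y)^{-2};\rho(Y)>1].
$$

By (4.2), the last term equals

$$
\int_1^\infty2x^{-3}\,\mathbb P(1<\rho(Y)\le x)\,dx\le\alpha+\varepsilon.
$$

Using (4.2) once more, we obtain

$$
\mathbb P(X\in K)-\mathbb P(Y\in K)\le2\alpha+3\varepsilon. \tag{4.3}
$$

Conversely, if $\rho(Y)\le-2$, then $\theta(X)\cdot(X-Y)\ge\rho(X)+2$. Conditioning on $X$ gives

$$
\mathbb P(\rho(Y)\le-2)\le\varepsilon+\mathbb P(X\in K)+\mathbb E[(2+\rho(X))^{-2};\rho(X)>0].
$$

The shell $\{0<\rho\le x\}$ is the difference of two nested compact convex sets. Hence

$$
\mathbb P(0<\rho(X)\le x)\le\alpha x+\varepsilon+2\kappa,
$$

and the last expectation is at most

$$
\int_0^\infty\frac{2(\alpha x+\varepsilon+2\kappa)}{(2+x)^3}\,dx=\frac\alpha2+\frac\varepsilon4+\frac\kappa2.
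$$

Together with (4.2), this yields

$$
\mathbb P(Y\in K)-\mathbb P(X\in K)\le\tfrac52\alpha+\tfrac94\varepsilon+\tfrac12\kappa. \tag{4.4}
$$

Take the supremum over $K$ in (4.3) and (4.4), and solve for $\kappa$. ∎

The second lemma bounds the mass of convex shells. Here $\Delta$ is the Laplacian.

**Lemma 4.2.** *Let $U$ have a compactly supported $C^2$ density $u$ on $\mathbb R^d$. Then, for all nonempty compact convex $K$ and all $a<b$,*

$$
\mathbb P(a<\rho_K(U)\le b)\le(b-a)\,\|\Delta u\|_1^{1/2}.
$$

*Proof.* Write $\rho=\rho_K$. Its level sets are Lebesgue null, because $|\nabla\rho|=1$ almost everywhere. Since $\rho$ is convex, mollification and integration by parts give

$$
\int\nabla\rho\cdot\nabla w\le0
$$

for every compactly supported Lipschitz function $w\ge0$.

Let $\delta,T>0$. Let $\omega$ rise linearly from $0$ to $1$ on $[a,a+\delta]$, fall linearly to $0$ on $[a+\delta,a+\delta+T]$, and vanish elsewhere. Put $\Omega(x)=\int_{-\infty}^x\omega$. The choice $w=\omega(\rho)u$ gives

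$$
\int\omega'(\rho)\,u\le-\int\omega(\rho)\nabla\rho\cdot\nabla u=\int\Omega(\rho)\,\Delta u\le\frac{\delta+T}4\|\Delta u\|_1,
$$

where we used $0\le\Omega\le(\delta+T)/2$ and $\int\Delta u=0$. Therefore

$$
\frac{\mathbb P(a<\rho(U)\le a+\delta)}\delta\le\frac1T+\frac{\delta+T}4\|\Delta u\|_1.
$$

Choose $T=2\|\Delta u\|_1^{-1/2}$. Divide $(a,b]$ into intervals of equal length $\delta$, add the resulting bounds, and let $\delta\to0$. ∎

*Proof of Theorem 2.2.* We may assume that $\lambda\ge5d$. Put $m=\lfloor\log_2d\rfloor$, and let $\chi_r$, $p_r$, $f_r$ and $g_r$, $0\le r\le m$, be as in Lemma 5.1. Informally, $\chi_r$ selects the points at distance about $2^{-r}$ from the integers. We denote the distance from $x$ to $\mathbb Z$ by $\|x\|$.

**Step 1: sorting the coordinates.** For $t\in\{0,\dots,m\}^d$, put

$$
\chi_t(x)=\prod_i\chi_{t_i}(x_i),\qquad p_t=\prod_ip_{t_i}.
$$

Then $\sum_t\chi_t=1$, and $(p_t)$ is the law of a vector with independent coordinates. We write $\mathbb E_p$ for expectation under this law.

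Call $t$ *good* if $\sum_i4^{t_i}\le(\lambda/24)^2$. Since

$$
\mathbb E_p\sum_i4^{t_i}\le d\sum_{r\le m}2^r\le2d^2,
$$

Markov's inequality shows that the remaining $t$ have total weight at most $Cd^2/\lambda^2$.

For good $t$, all frequencies of $\chi_t$ have norm at most $\lambda/4$, so $\int\chi_t\,d\mu=p_t$. Hence

$$
\mu_t=p_t^{-1}\chi_t\,\mu,\qquad\nu_t=p_t^{-1}\chi_t\,dx
$$

are probability measures on $Q$, and they give the same integral to every element of $\mathcal T_{3\lambda/4}$. After subtracting $\sum_{\text{good}}p_t\mu_t$ from $\mu$ and $\sum_{\text{good}}p_t\nu_t$ from Lebesgue measure, two positive measures of equal mass remain. It follows that

$$
J(\mu)\le\sum_{t\text{ good}}p_t\,d_c(\mu_t,\nu_t)+\frac{Cd^2}{\lambda^2}. \tag{4.5}
$$

Fix a good $t$, and let $k_r$ be the number of indices $i$ with $t_i=r$. For those $r$ with $k_r\ge1$, define

$$
w_r=\frac1{m-r+1},\qquad R_r=\Big\lceil\frac{w_r\lambda}{16\sqrt{k_r}}\Big\rceil,\qquad s_r=\frac{2^r}{R_r}.
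$$

Summing over these $r$, put

$$
\beta=\sum_r\frac{k_r^{1/4}s_r}{w_r^2},\qquad\gamma=\sum_rw_r^4k_rs_r^2.
$$

In Steps 2–5 we prove that

$$
d_c(\mu_t,\nu_t)\le C\big(2^{k_m}\beta+\gamma\big). \tag{4.6}
$$

For this purpose we may assume that $\beta\le1$.

**Step 2: adding noise.** Let $X\sim\mu_t$ and $Z\sim\nu_t$. The coordinates $Z_i$ are independent, with densities $f_{t_i}$. Independently of $X$ and $Z$, let $\xi$ have independent coordinates, where $\xi_i$ has the Jackson density $\varphi_{R_{t_i}}$ of Section 5.2. Define $Q$-valued vectors by

$$
Y=X+\xi\pmod1,\qquad Y^0=Z+\xi\pmod1.
$$

The density $\varphi$ of $\xi$ is a trigonometric polynomial. Its frequencies have norm at most

$$
\Big(\sum_r16k_r(R_r-1)^2\Big)^{1/2}\le\frac\lambda4\Big(\sum_rw_r^2\Big)^{1/2}\le\frac\lambda3.
$$

Let $P$ be a real trigonometric polynomial whose frequencies have norm at most $2$. For bounded measurable $F$,

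$$
\mathbb E[P(\xi)F(Y)]=\int_QF(y)\int_Q(P\varphi)(y-x)\,\mu_t(dx)\,dy.
$$

Since $\lambda/3+2<3\lambda/4$, we may replace $\mu_t$ by $\nu_t$ in the inner integral. Consequently, $Y$ and $Y^0$ have the same law, and

$$
\mathbb E[P(\xi)\mid Y=y]=\mathbb E[P(\xi)\mid Y^0=y] \tag{4.7}
$$

for almost every $y$ under this law.

**Step 3: leaving the cube.** Fix $i$, and write $r=t_i$, $R=R_r$ and $H(x)=(1+R\|x\|)^{-4}$. If $X_i+\xi_i\notin[0,1)$, then $|\xi_i|\ge\|X_i\|$. By (5.2) and Markov's inequality,

$$
\mathbb P\big(X_i+\xi_i\notin[0,1)\big)\le C\,\mathbb EH(X_i).
$$

The ratio $H(x+z)/H(x)$ lies between $(1+R|z|)^{-4}$ and $(1+R|z|)^4$. Using independence, (5.2), Jensen's inequality and Step 2, we get

$$
\mathbb EH(X_i)\le C\,\mathbb EH(Y_i)=C\,\mathbb EH(Y_i^0)\le C\,\mathbb EH(Z_i).
$$

By Lemma 5.1(iii), $\mathbb EH(Z_i)$ is at most $Cs_r^4$ if $r<m$, and at most $Cs_m$ if $r=m$. Summing over $i$ gives

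$$
\mathbb P(X+\xi\notin Q)\le C\Big(\sum_{r<m}k_rs_r^4+k_ms_m\Big)\le C\big(\beta^4+k_m^{3/4}\beta\big)\le C2^{k_m}\beta. \tag{4.8}
$$

The same bound holds with $Z$ in place of $X$.

**Step 4: conditional second moments.** Let $A$ be the diagonal matrix with entries $A_i=w_{t_i}^2R_{t_i}$, so that $A_i\le R_{t_i}$. Put $S_i=\sin(2\pi\xi_i)/(2\pi)$.

For a unit vector $\theta$, the function $(\theta\cdot AS)^2$ is a trigonometric polynomial in $\xi$ to which (4.7) applies. Given $Y^0$, the $S_i$ are independent, and the law of $S_i$ depends only on $Y_i^0$. Separating variance and mean, we find that

$$
\mathbb E[(\theta\cdot AS)^2\mid Y=y]\le\max_iA_i^2\,\mathbb E[S_i^2\mid Y_i^0=y_i]+\sum_iA_i^2\,\big(\mathbb E[S_i\mid Y_i^0=y_i]\big)^2.
$$

Apply Lemma 5.2 in each coordinate, and call the resulting functions $W_i$. By Lemma 5.1(ii), $\mathbb EW_i(Y_i)\le Cs_{t_i}^2$. With $V(y)=\sum_iw_{t_i}^4W_i(y_i)$, it follows that

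$$
\mathbb E[(AS)(AS)^{\mathsf T}\mid Y]\preceq C(1+V(Y))I_d,\qquad\mathbb EV(Y)\le C\gamma. \tag{4.9}
$$

Furthermore, $|\xi_i-S_i|\le C|\xi_i|^3$, so (5.2) gives

$$
\mathbb E|A(\xi-S)|^2\le C\sum_rk_rw_r^4R_r^{-4}\le C\gamma. \tag{4.10}
$$

Define the event

$$
E=\{X+\xi\in Q\}\cap\{V(Y)\le1\}\cap\{|A(\xi-S)|\le1\}.
$$

By (4.8)–(4.10) and Markov's inequality,

$$
\mathbb P(E^c)\le C(2^{k_m}\beta+\gamma). \tag{4.11}
$$

On $E$, the vector $D=AY-AX$ equals $A\xi$. The $\xi_i$ are centred, independent of each other and of $X$, and satisfy $A_i^2\,\mathbb E\xi_i^2\le C$. Hence

$$
\mathbb E[DD^{\mathsf T}\mathbf 1_E\mid X]\preceq CI_d.
$$

For every unit vector $\theta$, we also have

$$
(\theta\cdot D)^2\mathbf 1_E\le2+2(\theta\cdot AS)^2\mathbf 1_{\{V(Y)\le1\}}.
$$

Thus (4.9) gives

$$
\mathbb E[DD^{\mathsf T}\mathbf 1_E\mid Y]\preceq CI_d.
$$

**Step 5: convex shells.** Let $Z'$ have independent coordinates with densities $g_{t_i}$. By Lemma 5.1(iv), the density of $Z$ is at most $2^{k_m}$ times that of $Z'$.

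Let $u$ be the density of $AZ'$. The variables $(g_{t_i}''/g_{t_i})(Z_i')$ are independent and centred, because $g_r''=0$ almost everywhere on $\{g_r=0\}$. Therefore

$$
\|\Delta u\|_1=\mathbb E\Big|\sum_iA_i^{-2}\frac{g_{t_i}''}{g_{t_i}}(Z_i')\Big|\le C\Big(\sum_i\frac{16^{t_i}}{A_i^4}\Big)^{1/2}\le C\beta^2.
$$

Apply Lemma 4.2, conditionally on $\xi$, to the convex set $K-A\xi$. This gives

$$
\mathbb P\big(a<\rho_K(A(Z+\xi))\le b\big)\le C2^{k_m}\beta\,(b-a).
$$

Now $Y$ has the law of $Y^0$, and $Y^0=Z+\xi$ unless $Z+\xi\notin Q$. By (4.8),

$$
\mathbb P(a<\rho_K(AY)\le b)\le C2^{k_m}\beta\,(b-a)+C2^{k_m}\beta.
$$

Together with Step 4, this verifies the hypotheses of Lemma 4.1 for $(AX,AY)$. We conclude that

$$
d_c(X,Y)=d_c(AX,AY)\le C(2^{k_m}\beta+\gamma).
$$

Lebesgue measure itself belongs to $\mathcal M_\lambda$, so the same estimate holds for $d_c(Z,Y^0)$. Since $Y$ and $Y^0$ have the same law, the triangle inequality proves (4.6).

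**Step 6: averaging over $t$.** From $s_r\le16\cdot2^r\sqrt{k_r}/(w_r\lambda)$ we obtain

$$
\beta\le\frac{16}\lambda\sum_{r=0}^m\frac{2^rk_r^{3/4}}{w_r^3},\qquad\gamma\le\frac{256}{\lambda^2}\sum_{r=0}^mw_r^24^rk_r^2.
$$

Under $\mathbb E_p$, the count $k_r$ is binomial with mean at most $d2^{-r}$. As $d2^{-r}\ge1$ and $d2^{-m}<2$,

$$
\mathbb E_pk_r^2\le2(d2^{-r})^2,\qquad\mathbb E_p4^{k_m}=(1+3\cdot2^{-m})^d\le e^6.
$$

The Cauchy–Schwarz and Jensen inequalities give $\mathbb E_p[2^{k_m}k_r^{3/4}]\le C(d2^{-r})^{3/4}$. Substituting $j=m-r$, we arrive at

$$
\sum_{t\text{ good}}p_t\big(2^{k_m}\beta+\gamma\big)\le\frac{Cd}\lambda\sum_{j\ge0}(j+1)^32^{-j/4}+\frac{Cd^2}{\lambda^2}\sum_{j\ge0}\frac1{(j+1)^2}\le\frac{Cd}\lambda.
$$

Combining this with (4.5) and (4.6) proves the theorem. ∎

## 5. Some trigonometric kernels

### 5.1. A dyadic partition of unity

Let

$$
\Phi(x)=\cos^4(\pi x)\big(1+2\sin^2(\pi x)\big),\qquad\Psi(x)=\Phi(x+\tfrac12).
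$$

These are nonnegative trigonometric polynomials of degree three, and $\Phi+\Psi=1$. The function $\Phi$ is the squared modulus of the four-coefficient filter of Daubechies [7]. For an integer $m\ge0$, put

$$
\chi_r(x)=\Psi(2^rx)\prod_{l<r}\Phi(2^lx)\quad(0\le r<m),\qquad\chi_m(x)=\prod_{l<m}\Phi(2^lx),
$$

where $l\ge0$ and empty products equal one. Let $p_r=\int_0^1\chi_r$ and $f_r=\chi_r/p_r$.

**Lemma 5.1.** *The following statements hold for $0\le r\le m$.*

*(i) The $\chi_r$ are nonnegative and sum to one, and $\chi_r$ has degree at most $6\cdot2^r$. Moreover, $p_r=2^{-r-1}$ for $r<m$, and $p_m=2^{-m}$.*

*(ii) The function $\sqrt{f_r}$ is smooth, and $\int_0^1\big((\sqrt{f_r})'\big)^2\le C4^r$.*

*(iii) If $r<m$, then $\int_0^1f_r(x)\|x\|^{-4}dx\le C16^r$. Also, $f_m\le2^m$.*

*(iv) There is a compactly supported $C^2$ probability density $g_r$ on $\mathbb R$ with*

$$
\int_{\{g_r>0\}}\frac{(g_r'')^2}{g_r}\le C16^r,
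$$

*such that $f_r\mathbf 1_{[0,1)}=g_r$ for $r<m$, and $f_m\mathbf 1_{[0,1)}\le2g_m$.*

*Proof.* The sum of the $\chi_r$ telescopes to one, and the degree of $\chi_r$ is at most $3\sum_{l\le r}2^l$.

If $F$ is $\Phi$ or $\Psi$, then $F(x)+F(x+\frac12)=1$. Hence, for every bounded $1$-periodic $G$,

$$
\int_0^1F(x)G(2x)\,dx=\frac12\int_0^1G.
$$

By induction, a product of $j$ factors of the form $F(2^lx)$, with distinct values of $l$, has integral $2^{-j}$. This proves (i).

Write $\chi_r=\prod_l\psi_l$, where $\psi_l(x)$ is $\Phi(2^lx)$ or $\Psi(2^lx)$. Omitting one factor doubles the integral, that is,

$$
\int_0^1\chi_r/\psi_l=2p_r. \tag{5.1}
$$

For $r<m$, the last factor satisfies $\psi_r(x)\le3\pi^416^r\|x\|^4$. Thus (5.1) gives the first part of (iii). The second part follows from $\chi_m\le1$.

All zeros of $\Phi$ and $\Psi$ have order exactly four. Therefore

$$
|\psi_l'|\le C2^l\psi_l^{3/4},\qquad|\psi_l''|\le C4^l\psi_l^{1/2}.
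$$

With $\Sigma=\sum_l2^l\psi_l^{-1/4}$, the product rule gives $|f_r'|\le Cf_r\Sigma$ and $|f_r''|\le Cf_r\Sigma^2$ away from the finitely many zeros in $[0,1]$. By Hölder's inequality and (5.1),

$$
\int_0^1f_r\Sigma^4\le\Big(\sum_l2^l\Big)^3\sum_l2^l\int_0^1\frac{f_r}{\psi_l}\le C16^r.
$$

It follows that

$$
\int_0^1\frac{(f_r')^2}{f_r}\le C4^r,\qquad\int_0^1\frac{(f_r'')^2}{f_r}\le C16^r.
$$

Since $\sqrt\Phi$ and $\sqrt\Psi$ are smooth, this proves (ii).

For $r<m$, the function $f_r$ vanishes to order at least four at the integers. Hence $g_r=f_r\mathbf 1_{[0,1)}$ is $C^2$ and satisfies (iv).

For $r=m$, fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals one on $[0,1]$ and is supported in $[-1/2,3/2]$. Put $\eta=\zeta^4$ and extend $f_m$ periodically. The function $\eta f_m$ has integral between $1$ and $2$; let $g_m$ be its normalisation. Since $(\eta')^2/\eta$ and $(\eta'')^2/\eta$ are bounded on $\{\eta>0\}$, we have

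$$
\frac{((\eta f_m)'')^2}{\eta f_m}\le C\Big(f_m+\frac{(f_m')^2}{f_m}+\frac{(f_m'')^2}{f_m}\Big)
$$

wherever $\eta f_m>0$. Integrating over $[-1/2,3/2]$ completes the proof. ∎

### 5.2. Jackson noise

For an integer $R\ge1$, let $\varphi_R$ be the probability density on $[-1/2,1/2)$ proportional to

$$
\Big(\frac{\sin(\pi Rx)}{\sin(\pi x)}\Big)^8.
$$

It is an even trigonometric polynomial of degree $4(R-1)$. The displayed function is at most $CR^8(1+R|x|)^{-8}$, and it is at least $(2R/\pi)^8$ for $|x|\le1/(2R)$. Thus $\varphi_R(x)\le CR(1+R|x|)^{-8}$, and a variable $\xi$ with this density satisfies

$$
\mathbb E\xi=0,\qquad\mathbb E(1+R|\xi|)^6\le C. \tag{5.2}
$$

The last lemma controls the noise when its sum with a smoothly distributed variable is given.

**Lemma 5.2.** *Let $Z$ have density $g^2$ on $\mathbb T$, where $g\ge0$ is smooth, and let $\xi$ be independent of $Z$ with density $\varphi_R$. Put $Y=Z+\xi\pmod1$ and $S=\sin(2\pi\xi)/(2\pi)$. Then there is a function $W\ge0$ such that*

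$$
\mathbb EW(Y)\le\frac C{R^2}\int_0^1(g')^2
$$

*and*

$$
R^2\,\mathbb E[S^2\mid Y]\le C(1+W(Y)),\qquad R^2\big(\mathbb E[S\mid Y]\big)^2\le CW(Y).
$$

*Proof.* The density of $Y$ is $F(y)=\mathbb Eg(y-\xi)^2$. For bounded measurable $G$ and $F(y)>0$,

$$
\mathbb E[G(\xi)\mid Y=y]=\frac{\mathbb E[G(\xi)g(y-\xi)^2]}{F(y)}.
$$

Define $B\ge0$ by

$$
B(y)^2=\mathbb E\big[(1+R^2\xi^2)\big(g(y-\xi)-g(y)\big)^2\big],
$$

and put $W=B^2/F$ on $\{F>0\}$. For every $z$,

$$
\int_0^1\big(g(y-z)-g(y)\big)^2dy\le z^2\int_0^1(g')^2.
$$

Together with (5.2), this gives

$$
\mathbb EW(Y)\le\int_0^1B^2\le\frac C{R^2}\int_0^1(g')^2.
$$

The triangle inequality in $L^2$ shows that $g\le\sqrt F+B$, and that

$$
\big(\mathbb E[R^2\xi^2g(y-\xi)^2]\big)^{1/2}\le Cg(y)+B(y)\le C\big(\sqrt{F(y)}+B(y)\big).
$$

As $|S|\le|\xi|$, the bound on $\mathbb E[S^2\mid Y]$ follows.

Finally, $\mathbb ES=0$. By the Cauchy–Schwarz inequality,

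$$
\begin{aligned}
R\,\big|\mathbb E[Sg(y-\xi)^2]\big|&=R\,\big|\mathbb E\big[S\big(g(y-\xi)-g(y)\big)\big(g(y-\xi)+g(y)\big)\big]\big|\\
&\le B(y)\big(2\sqrt{F(y)}+B(y)\big).
\end{aligned}
$$

Hence $R\,|\mathbb E[S\mid Y]|\le2\sqrt{W(Y)}+W(Y)$, which proves the last assertion when $W(Y)\le1$. When $W(Y)>1$, it follows from the bound on $\mathbb E[S^2\mid Y]$ and Jensen's inequality. ∎
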